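# Minor-free graphs in blowups of fans and of graphs of pathwidth three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every $n$-vertex $K_h$-minor-free graph is known to be contained in an $O_h(\sqrt n\log^2 n)$-blowup of a fan. We improve this to $O_h(\sqrt n\,(\log n)^{3/4}\log\log n)$. We show that $O(\sqrt n)$ is impossible: some planar graphs need a blowup of order $\Omega(\sqrt{n\log n/\log\log n})$. We also show that an $O_h(\sqrt n)$-blowup suffices if the fan is replaced by a graph of pathwidth 3. This answers a question of Distel, Dujmović, Eppstein, Hickingbotham, Joret, Micek, Morin, Seweryn and Wood.

## 1. Introduction

The *$b$-blowup* of a graph $H$ is $H\boxtimes K_b$. A graph $G$ is contained in it exactly when $V(G)$ can be partitioned into sets of size at most $b$, indexed by $V(H)$, so that every edge lies within a part or joins parts with adjacent indices. If $H$ is a path, this is a *path-partition of width at most $b$*. A *fan* is a path together with a vertex adjacent to all of it. So $G$ is contained in a $b$-blowup of a fan exactly when deleting at most $b$ vertices leaves a graph with a path-partition of width at most $b$.

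Logarithms are binary. Inside asymptotic notation they are taken to be at least 1.

### Previous results

Dujmović, Joret, Micek, Morin and Wood proved that $n$-vertex planar graphs are contained in $O(\sqrt n\log^2n)$-blowups of fans. Distel [5] extended this to $K_h$-minor-free graphs. Their joint 2026 paper [8] has the same upper bound and the lower bound $\Omega(\sqrt n)$. To my knowledge, these were the best bounds for fans.

For blowups of the optimal order $O_h(\sqrt n)$, Distel et al. [7] showed that $H$ can have treewidth 4, or treewidth 2 for planar graphs. Distel [6] improved 4 to 3. Dvořák and Wood [9] obtained treedepth, and hence pathwidth, $O(\log\log n)$. The authors of [7] asked whether $H$ can have bounded pathwidth. The papers [5, 8] answer this only up to a factor $\log^2 n$ in the blowup.

### New results

**Theorem 1.** Every $n$-vertex $K_h$-minor-free graph $G$ is contained in an $O_h(\sqrt n\,(\log n)^{3/4}\log\log n)$-blowup of a fan. More generally, for every $d\ge1$ there is a set $X$ of
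$$O_h\big(n\log n\,(\log\log n)^{3/2}/d\big)$$
vertices such that $G-X$ has a path-partition of width $O_h(d\sqrt{\log n\log\log n})$.

**Theorem 2.** For all large $n$ there is an $n$-vertex planar graph that is contained in a $b$-blowup of a fan only if $b=\Omega(\sqrt{n\log n/\log\log n})$.

**Theorem 3.** Every $n$-vertex $K_h$-minor-free graph $G$ is contained in an $h^{O(1)}\sqrt n$-blowup of a graph of pathwidth at most 3. If $G$ has maximum degree at most $\Delta$, where $\Delta\ge1$, then it is contained in an $h^{O(1)}\Delta\sqrt n$-blowup of a graph of pathwidth at most 2.

In Theorem 1, one fan serves for all $n$-vertex graphs, since at most $n$ parts are nonempty. Theorems 1 and 2 narrow the range for the optimal exponent of $\log n$ from $[0,2]$ to $[1/2,3/4]$. I do not determine it exactly.

Theorem 3 answers the question of [7] in full and strengthens the treewidth-3 theorem of [6]. Its proof does not use the Graph Minor Structure Theorem. Grids show that the order $\sqrt n$ is optimal. Pathwidth 1 is impossible for planar graphs [14, 7]. I do not know whether pathwidth 2 suffices without a degree bound.

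### Quoted results

The *row treewidth* of $G$ is the least $b$ such that $G$ is contained in $H\boxtimes P$ for a graph $H$ of treewidth at most $b$ and a path $P$. A class is *$(\alpha,\beta)$-flexible* if, for every $d\ge 1$, every $n$-vertex member has a path-partition of width at most $d\beta(n)$ after deleting at most $\alpha(n)/d$ vertices.

**(T1)** (Standard.) Let $s>0$. A graph with $n$ vertices and treewidth less than $k$ has a set of at most $kn/s$ vertices whose deletion leaves components of size at most $s$. (Repeatedly cut at a lowest bag whose subtree contains more than $s$ remaining vertices.)

**(T2)** (Distel [5, Lemma 11]; also in [8].) For every $h$ there are $b,k$ with the following property. Let $\alpha$ be positive and superadditive, and let $\beta$ be increasing with $\beta(1)\ge1$. If graphs of row treewidth at most $b$ are $(\alpha,\beta)$-flexible, then $K_h$-minor-free graphs are $(\alpha(kn)+O_h(n),\,2\beta(kn))$-flexible.

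**(T3)** (The separator theorem of [1], applied recursively as in [15].) Let $s\ge1$. An $n$-vertex $K_h$-minor-free graph has a set of $O(h^{3/2}n/\sqrt s)$ vertices whose deletion leaves components of size at most $s$.

**(T4)** (Bollobás and Thomason [4].) There is $a=O(h^4)$ such that every graph with $k$ vertices and more than $ak$ edges contains a subdivision of $K_{h^2}$.

**(T5)** (Filtser [11, Theorem 1].) Let $G$ be $K_h$-minor-free with positive edge lengths, and let $r>0$. There is a family of vertex sets, called *clusters*, each of diameter $O(hr)$, such that every ball of radius $r$ lies in a cluster and every vertex lies in $O(h^2)$ clusters.

The next three sections are independent of each other.

## 2. The upper bound for fans

A function $f:V(G)\to\mathbb R$ is *$\Lambda$-Lipschitz* if $|f(u)-f(v)|\le\Lambda$ for every edge $uv$. Its *load* on a set $S$ is
$$\max_{y\in\mathbb Z}|\{v\in S:y\le f(v)<y+1\}|.$$
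If $\Lambda\ge1$ and $f$ has load $W$ on $V(G)$, then cutting the line into intervals of length $\lceil\Lambda\rceil$ gives a path-partition of width at most $\lceil\Lambda\rceil W$.

A *$c$-layering* is a 1-Lipschitz map $\lambda:V(G)\to\mathbb Z$ such that, for every $w\ge1$, any $w$ consecutive layers $\lambda^{-1}(j)$ induce a graph of treewidth less than $cw$. A graph of row treewidth at most $b$ has a $(b+1)$-layering. In this section, implied constants depend only on $c$.

**Proposition 4.** Let $D$ be a sufficiently large integer, and put $L=2\lceil\log D\rceil$ and $q=\lceil4\log L\rceil$. Let $G$ have a $c$-layering and $n$ vertices, where $D<n\le D^2$. After deleting $O(nLq^{3/2}/D)$ vertices, $G$ has a path-partition of width $O(D\sqrt{Lq})$.

*Proof of Theorem 1 from Proposition 4.* First let $G$ be any $n$-vertex graph with a $c$-layering, and let $d\ge1$. If $d\ge n$, use one part. If $d$ is bounded by a constant, delete every vertex.

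Otherwise put $D=\lceil d\rceil\le n$. Delete the smallest residue class of layers modulo $D$, which leaves treewidth less than $cD$. Then apply (T1) with $s=D^2$. We have deleted $O(n/D)$ vertices, and every component has at most $D^2$ vertices. Apply Proposition 4 to each component with more than $D$ vertices, use one part for each other component, and concatenate the path-partitions.

Hence, for a suitable $C=C(b)$, graphs of row treewidth at most $b$ are $(\alpha,\beta)$-flexible with
$$\alpha(n)=Cn\log(4n)(\log\log(4n))^{3/2},\qquad \beta(n)=C\sqrt{\log(4n)\log\log(4n)}.$$
Now (T2) gives the second statement of Theorem 1. The first follows with $d=\sqrt n(\log n)^{1/4}(\log\log n)^{1/2}$. ∎

We prove Proposition 4 by placing almost all vertices (Lemma 5) and then repairing the exceptions (Lemma 6).

### 2.1 Placing almost all vertices

**Lemma 5.** In the setting of Proposition 4 there are sets $X,B$ with $|X|=O(nLq^{3/2}/D)$ and $|B|=O(n/L^3)$, and an $O(\sqrt{Lq})$-Lipschitz function on $G-X$ with load $O(D)$ outside $B$.

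The function will be a sum of $O(L)$ triangular waves in $\lambda$, with random coefficients. At a fixed vertex the coefficients are independent, which gives square-root cancellation in the slope. Between vertices they are correlated so as to keep the load small. For this we use linear-algebraic rounding in the spirit of Beck and Fiala [2].

*Proof.* Since $D$ is large, $L^4\le2^q\le D$. Put $m=\lceil\log(n/D)\rceil\le L/2$ and $\ell=2^m$. After adding a suitable integer to $\lambda$, all but $O(n/L^3)$ vertices $v$ satisfy
$$\operatorname{dist}(\lambda(v),2^i\mathbb Z)>2^{i-q}\quad\text{for all } q\le i\le m.\tag{1}$$
Indeed, under a uniformly random shift modulo $\ell$, each of these inequalities fails with probability at most $3\cdot2^{-q}$.

**Waves.** There are $N=2(m+1)\le2L$ stages $s=1,\dots,N$. They correspond to the pairs $(i,p)$ with $0\le i\le m$ and $p\in\{0,1\}$, in order of nonincreasing $i$. Define
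$$\tau_s(v)=\operatorname{dist}(\lambda(v),\,2^{i+1}\mathbb Z+p2^i).$$
The two waves with the same $i$ sum to $2^i$. At stage $s$ we shall choose numbers $t_s(v)$ for all $v\in V(G)$. For $0\le s\le N$ put
$$f_s(v)=\sum_{s'\le s}t_{s'}(v)\tau_{s'}(v),\qquad \sigma_s(v)=\Big(1+\sum_{s'>s}\tau_{s'}(v)^2\Big)^{1/2}.$$
Then $\sigma_0(v)\ge\ell/2$ and $\sigma_N(v)=1$. If $s$ corresponds to $(i,p)$, then $\sigma_s(v)\ge2^i/4$.

**Gaussian mixtures.** Let
$$\gamma_\sigma(y)=\frac1{\sqrt{2\pi}\,\sigma}\sum_{k\in\mathbb Z}e^{-(y-k\ell)^2/(2\sigma^2)}.$$
For real $y$ we have $\gamma_\sigma(y)\le1/\sigma+1/\ell$. A *$\rho$-mixture* is a finite nonnegative combination of real translates of functions $\gamma_\sigma$ with $\sigma\ge\rho$. Write $\|\cdot\|$ for the supremum norm on $\mathbb R$.

A $\rho$-mixture $U$ is entire, and termwise estimation gives
$$|U(z)|\le e^{(\operatorname{Im}z)^2/(2\rho^2)}\,U(\operatorname{Re}z).$$
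Cauchy's estimate on discs of radius $\rho\sqrt k$ therefore gives
$$\frac{\|U^{(k)}\|}{k!}\le \Big(\frac{2}{\rho\sqrt k}\Big)^k\|U\|\qquad(k\ge1).\tag{2}$$

We track the function
$$U_s(y)=\sum_{v\in V(G)}\gamma_{\sigma_s(v)}(y-f_s(v)).$$
Initially $\|U_0\|\le3n/\ell\le3D$.

Let $\kappa$ be the law of $R^{-1/2}$ times a sum of $R$ independent uniform signs. Choose $R$ so large that, for all $s,v,y$,
$$\big|\mathbb E_{t\sim\kappa}\,\gamma_{\sigma_s(v)}(y-t\tau_s(v))-\gamma_{\sigma_{s-1}(v)}(y)\big|\le1/n.\tag{3}$$
This is possible by the central limit theorem, since the difference vanishes for standard Gaussian $t$. The convergence is uniform in $y$ by periodicity and equicontinuity. Note that $\kappa$ has finite support.

**One stage.** Let $s$ correspond to $(i,p)$, put $\rho=2^i/4$, and condition on all earlier stages. Let $Z_s=\{v:\tau_s(v)=0\}$. Each component of $G-Z_s$ meets fewer than $2^{i+1}$ consecutive layers, so $G-Z_s$ has treewidth less than $c2^{i+1}$. By (T1), choose $X_s$ with $|X_s|\le2cn/D$ so that the components of $G-Z_s-X_s$ have size at most $D2^i$.

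The set $X_s$ will grow. At any time, the *pieces* are the components of $G-Z_s-X_s$ together with the singletons in $Z_s\cup X_s$. Each piece $P$ carries a probability distribution $\mu_P$ on the support of $\kappa$, initially $\kappa$ itself. Call $P$ *undecided* if $\mu_P$ is not a point mass. Define the $\rho$-mixture
$$F_\mu(y)=\sum_P\sum_{v\in P}\sum_t\mu_P(t)\,\gamma_{\sigma_s(v)}\big(y-f_{s-1}(v)-t\tau_s(v)\big),$$
and let $F$ be its initial value. By (3), $\|F\|\le\|U_{s-1}\|+1$.

Let $\Gamma$ consist of $\lceil2\ell/(\rho\sqrt q)\rceil$ equally spaced points of $\mathbb R/\ell\mathbb Z$. We maintain the equations
$$F_\mu^{(k)}(y)=F^{(k)}(y)\qquad(y\in\Gamma,\ 0\le k<q).\tag{4}$$
These are $M=O(\sqrt q\,\ell/\rho+q)$ linear equations in $\mu$. Perform $q$ rounds, each consisting of two steps.

1. The families of distributions $(\mu_P)$ satisfying (4) form a polytope. Replace the current family by a random vertex of this polytope whose expectation is the current family.
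2. For each undecided piece $P$ with $|P|>1$, use (T1) to add $O(\rho)$ vertices of $P$ to $X_s$ so that the remaining components of $P$ have size at most $|P|/2$. All new pieces, including the new singletons, inherit $\mu_P$. This does not change $F_\mu$.

At a vertex of the polytope, the number of nonzero coordinates is at most the number of equations, which is $M$ plus the number of pieces. So at most $M$ pieces are undecided after step 1. Consequently, at the end,
$$|X_s|=O(\ell+qM\rho)=O(q^{3/2}\ell+q^2\rho).\tag{5}$$
Step 1 preserves point masses. Thus after $q$ rounds every undecided piece has size at most $D2^{i-q}$. This includes the singletons, since $2^q\le D$.

Finally, sample a value from each $\mu_P$, independently, and let $t_s(v)$ be this value for every $v\in P$. The distribution carried by a fixed vertex is a martingale through the rounds. Hence $t_s(v)$ has law $\kappa$ conditionally on all earlier stages. In particular,
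$$\text{for each fixed }v,\text{ the variables }t_1(v),\dots,t_N(v)\text{ are independent with law }\kappa.\tag{6}$$
Let $X=\bigcup_sX_s$. Summing (5) gives $|X|=O(Lq^{3/2}\ell+q^2\ell)=O(nLq^{3/2}/D)$.

**The load.** Suppose that $\|U_{s-1}\|\le\theta$, where $\theta\ge D$. Condition on the final family $\mu$ of stage $s$. Every point is within distance $\rho\sqrt q/4$ of $\Gamma$. Taylor's theorem, (2) and (4) give
$$\|F_\mu-F\|\le2^{-q}(\|F_\mu\|+\|F\|).$$
Therefore $\|F_\mu\|\le\theta':=(1+2/L)\theta$.

For fixed $y$, the final sampling gives $\mathbb E\,U_s(y)=F_\mu(y)$. Decided pieces contribute constants. Undecided pieces contribute independent nonnegative variables, each at most
$$D2^{i-q}(1/\rho+1/\ell)\le5D/L^4.$$
By the Chernoff bound,
$$\Pr[U_s(y)>(1+1/L)\theta']\le e^{-L^2/15}.$$

Apply this at the at most $4\ell L$ points of a grid of spacing $\rho/L$ in $\mathbb R/\ell\mathbb Z$. By (2) with $k=1$, the maximum of $U_s$ on this grid is at least $(1-1/L)\|U_s\|$. Since $\ell\le2^{L/2}$ and $L$ is large, we get $\|U_s\|\le(1+5/L)\theta$ with probability at least $1-L^{-2}$.

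It follows that $\|U_N\|\le3e^{10}D$ with probability at least $1-2/L$. In that event $f_N$ has load $O(D)$, because $\sigma_N=1$ and $\gamma_1\ge1/5$ on $[-1,1]$.

**The Lipschitz constant.** Let $\varepsilon_s(v)\in\{-1,1\}$ be the slope of the $s$-th wave on $[\lambda(v),\lambda(v)+1]$. Call $v$ *good* if it satisfies (1) and, for every $s$,
$$|t_s(v)|\le2\sqrt q,\qquad\Big|\sum_{s'\le s}t_{s'}(v)\varepsilon_{s'}(v)\Big|\le2\sqrt{Nq}.\tag{7}$$
By (6) and Hoeffding's inequality, each inequality in (7) fails with probability at most $2e^{-2q}$. So the set $B$ of vertices that are not good has expected size $O(n/L^3)$. Fix an outcome in which $|B|=O(n/L^3)$ and $f_N$ has load $O(D)$.

Let $u,v$ be good vertices joined by a path $Q$ of length $r\ge1$ in $G-X$. We bound the contribution of each stage to $f_N(u)-f_N(v)$.

The stages with $2^i\ge2^qr$ form an initial segment. For such a stage, (1) shows that $[\lambda(v)-r,\lambda(v)+r]$ contains no multiple of $2^i$. The wave is therefore positive and affine on this interval. So $Q$ lies in one piece, and the stage contributes
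$$t_s(v)\varepsilon_s(v)(\lambda(u)-\lambda(v)).$$
By (7), these contributions sum to at most $2r\sqrt{Nq}$ in absolute value.

Now consider any other stage. If $Q$ avoids $Z_s$, then $t_s(u)=t_s(v)$ and $|\tau_s(u)-\tau_s(v)|\le r$. If $Q$ meets $Z_s$, then $\tau_s(u),\tau_s(v)\le r$. Also $\tau_s\le2^i$ everywhere. In either case the contribution has absolute value at most $4\sqrt q\min(r,2^i)$. Summing over the stages with $2^i<2^qr$ gives $O(q^{3/2}r)$.

Thus $|f_N(u)-f_N(v)|\le\Lambda r$ for some $\Lambda=O(\sqrt{Lq})$. On each component of $G-X$ that contains a good vertex, take the usual Lipschitz extension
$$f(v)=\min_{u\notin X\cup B}\big(f_N(u)+\Lambda\operatorname{dist}_{G-X}(u,v)\big).$$
Put $f=0$ on the other components. Then $f$ is $\Lambda$-Lipschitz and agrees with $f_N$ outside $B$. ∎

### 2.2 Repairing the exceptions

The next proof uses a moment argument of the kind introduced for bandwidth by Feige [10].

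**Lemma 6.** Let $L\ge2$ be even, and let $G$ have a $c$-layering $\lambda$ and at most $2^L$ vertices. Suppose that $f$ is 1-Lipschitz and has load at most $W$ outside a set $B$, where $W\ge1$. After deleting $O(L^4|B|/W)$ vertices, $G$ has an $O(1)$-Lipschitz function with load $O(W)$ on all remaining vertices.

*Proof.* Replacing $f$ by $\lfloor f\rfloor$, we may assume that $f$ is integer-valued. Let $\Omega$ be the union of all intervals $I$ of integers with $|B\cap f^{-1}(I)|>W|I|$. A minimal subcover of $\Omega$ covers each point at most twice, so $|\Omega|\le2|B|/W$. Hence $Y=f^{-1}(\Omega)$ has size at most $3|B|$. Moreover,
$$|f^{-1}(I)|\le2W|I|\quad\text{for every integer interval }I\not\subseteq\Omega.\tag{8}$$
Put $w(y)=\operatorname{dist}(y,\mathbb Z\setminus\Omega)\le2^{L+1}$, and write $w(v)=w(f(v))$.

For $r\in\{\frac12,1,2,4,\dots,2^L\}$, let $\chi_r(x)$ be the length of $[0,x]\cap[r,2r]$. For $p\in\{0,1\}$ define
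$$\phi_{r,p}(v)=\min\big\{\operatorname{dist}(\lambda(v)/L,\,2r\mathbb Z+pr),\ \chi_r(w(v))\big\}.$$
The vertices with $\phi_{r,p}>0$ lie in $Y$. Since $rL$ is an integer, they induce a graph of treewidth less than $2crL$. By (T1), deleting $O(L^3|B|/W)$ of them splits this graph into components of size at most $Wr/L^2$. Call these components the *$(r,p)$-pieces*. Let $X$ be the union of the deleted sets, so $|X|=O(L^4|B|/W)$.

Give every piece an independent uniform variable in $[0,1]$. For $v\notin X$, let $t_{r,p}(v)$ be the variable of its $(r,p)$-piece, or $0$ if $\phi_{r,p}(v)=0$. Define
$$f'(v)=f(v)+\tfrac14\sum_{r,p}t_{r,p}(v)\phi_{r,p}(v).$$
Then $0\le f'(v)-f(v)\le w(v)/2$.

For an edge $uv$ of $G-X$, either both ends lie in the same $(r,p)$-piece or $\phi_{r,p}$ vanishes at one end. So the $(r,p)$-terms at $u$ and $v$ differ by at most
$$|\phi_{r,p}(u)-\phi_{r,p}(v)|\le1/L+|\chi_r(w(u))-\chi_r(w(v))|.$$
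Since $\sum_r|\chi_r(x)-\chi_r(x')|\le|x-x'|$, the function $f'$ is $O(1)$-Lipschitz.

Outside $Y$ we have $f'=f$, and the load there is at most $2W$ by (8). Fix $y\in\mathbb Z$. For $v\in Y\setminus X$, let $E_v$ be the event that $f'(v)\in[y,y+1)$. Let $Z$ count the events that occur.

Call $v$ a *candidate* if $E_v$ is possible. A candidate satisfies $|f(v)-y|\le w(v)/2$, and therefore
$$w(v)/2\le w(y)\le3w(v)/2.$$
So candidates exist only if $y\in\Omega$, and they satisfy $|f(v)-y|\le w(y)$. By (8), there are at most $6Ww(y)$ of them.

If $r\le w(v)/2$, then $\phi_{r,p}(v)\ge r/2$ for some $p$. Fix such a $p$ and let $P_r(v)$ be the $(r,p)$-piece containing $v$. Conditionally on all variables except that of $P_r(v)$, the event $E_v$ has probability at most $8/r$.

Put $k=L+2$ and fix candidates $v_1,\dots,v_j$ with $0\le j<k$. Expose the variables of all pieces containing any of them. This determines $E_{v_1},\dots,E_{v_j}$. We bound the conditional expectation of $Z$ by splitting the candidates $v$ into two groups.

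* *No piece $P_r(v)$ is exposed.* Taking the largest $r\le w(v)/2$ bounds the conditional probability of $E_v$ by $32/w(v)\le48/w(y)$. These candidates contribute at most $288W$.
* *Some piece $P_r(v)$ is exposed.* Take the least such $r$. Either $r=1/2$ or $P_{r/2}(v)$ is unexposed, so the conditional probability is at most $16/r$. For each $r$, the exposed pieces contain at most $2kWr/L^2$ vertices. These candidates contribute at most $32k(L+2)W/L^2=O(W)$.

The conditional expectation is thus at most $CW$ for an absolute constant $C$. Expanding powers of $Z$ gives $\mathbb EZ^{j+1}\le CW\,\mathbb EZ^j$ for $j<k$. By Markov's inequality, $\Pr[Z>2CW]\le2^{-k}$. Since $|\Omega|\le2^{L+1}$, some outcome has $Z\le2CW$ for every $y$. ∎

*Proof of Proposition 4.* Take $X,B,f$ from Lemma 5, where $f$ is $\Lambda$-Lipschitz for an integer $\Lambda=O(\sqrt{Lq})$. Apply Lemma 6 to $G-X$ and $f/\Lambda$, with $W=\Theta(\Lambda D)$. This deletes $O(nL/D)$ further vertices and gives a path-partition of width $O(\Lambda D)$. ∎

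## 3. The lower bound for fans

*Proof of Theorem 2.* Let $K\ge3$ be an integer and let $W$ be a positive multiple of $K^{K+1}$. An *$i$-block* is a subset $\{a+1,\dots,a+K^i\}$ of $\{1,\dots,W\}$ with $K^i\mid a$. Choose numbers $s(i,k)\in(0,1)$, for $1\le i\le K$ and $1\le k\le K^{i-1}$, strictly increasing in the lexicographic order of $(i,k)$.

**Construction.** Draw three families of curves in the plane.

* *Wires.* For $x=1,\dots,W$, draw $\{x\}\times[0,1]$. Its *foot* is $(x,0)$.
* *Hooks of level $i$, for $1\le i\le K$.* For each $i$-block $\{a+1,\dots,a+K^i\}$ and each $s=s(i,k)$, draw the polygonal curve
$$(a+1-s,\,-i)\ \to\ (a+1-s,\,s)\ \to\ (a+K^i,\,s).$$
* *Bars of level $i$, for $1\le i\le K$.* Each $(i+1)$-block has $K^i$ hooks of level $i$. For each such block, draw $K^i$ horizontal segments at distinct heights in $(-i,-i+1)$. Each runs from the leftmost to the rightmost vertical segment of these hooks.

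Each level has $W/K$ hooks and $W/K$ bars, so each family has exactly $W$ curves.

The wires are pairwise disjoint, and so are the bars. Hooks of disjoint blocks have disjoint horizontal ranges. If two hooks have nested or equal blocks, the one with smaller $s$ lies strictly to the right of the other's vertical segment and strictly below its horizontal segment. So the hooks are pairwise disjoint too.

A bar of level $i$ meets only the $K^i$ level-$i$ hooks of its block. Indeed, wires and lower-level hooks lie above it. The vertical segment of a higher-level hook has abscissa $a'+1-s'$, where $K^{i+1}\mid a'$ and $s'$ exceeds every $s(i,k)$. It therefore misses the bar.

Let the vertices of $G$ be the feet and the intersection points of the curves, and join vertices that are consecutive on a curve. Then attach $W/K$ leaves to each foot, and regard these leaves as part of its wire. The graph $G$ is planar. A level-$i$ bar has $K^i$ vertices, and a level-$i$ hook has $2K^i$. Every intersection point lies on a hook, so
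$$|V(G)|\le W^2/K+W+2WK^K\le4W^2/K.$$

**Analysis.** Suppose that $|X|\le b$ and that $G-X$ has a path-partition of width at most $b$. We show that $b\ge W/18$. We may assume $b\le W/6$.

Choose a bar uniformly at random, and let $i$ be its level. Choose a wire of its $(i+1)$-block uniformly. Then choose uniformly a level-$i$ hook meeting this wire. Each of these three objects is uniformly distributed over a family of $W$ vertex-disjoint sets. So all three avoid $X$ with probability at least $1-3b/W\ge1/2$.

Hence there is a bar avoiding $X$, say of level $i$, such that at least $K^{i+1}/2$ wires avoid $X$ and are joined to the bar by hooks avoiding $X$. In $G-X$, every leaf of these wires is within distance
$$1+\sum_{j=1}^iK^{j-1}+(2K^i-1)+(K^i-1)\le4K^i$$
of the left end of the bar. There are at least $K^iW/2$ such leaves. A ball of radius $4K^i$ meets at most $8K^i+1\le9K^i$ parts of a path-partition. Thus $9K^ib\ge K^iW/2$, which gives $b\ge W/18$.

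Given large $n$, put $K=\lfloor\log n/(4\log\log n)\rfloor$, so that $K^{K+1}\le n^{1/4}\log n$. Choose a multiple $W$ of $K^{K+1}$ between $\sqrt{Kn}/4$ and $\sqrt{Kn}/2$. Then $G$ has at most $n$ vertices, and we add isolated vertices to reach $n$. We obtain $b\ge\sqrt{Kn}/72$. ∎

## 4. Pathwidth three with no logarithmic loss

Let $G$ be an $n$-vertex $K_h$-minor-free graph. We may assume $h\ge3$. All implied constants in this section are bounded by polynomials in $h$.

After deleting $O(\sqrt n)$ vertices, we shall find a sequence of pairwise disjoint separators, each of size $O(\sqrt n)$, with only $O(n^{3/4})$ vertices between consecutive ones.

A *weight* is a function $\omega:V(G)\to[0,\infty)$. In this section $\|\omega\|^2=\sum_v\omega(v)^2$. Let $d_\omega(u,v)$ be the least total weight of the vertices of a $u$–$v$ path, including its ends, or $\infty$ if there is no such path. In particular $d_\omega(v,v)=\omega(v)$. The *$\omega$-diameter* of a set $S$ is $\max_{u,v\in S}d_\omega(u,v)$.

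### 4.1 A weight that spreads out its own square

Lemmas 7–9 adapt the flow-duality method of Biswal, Lee and Rao [3] and of Kelner, Lee, Price and Teng [12]. For combining such weights over many scales, see also Lee [13]. We prove the versions we need. Let $a$ be as in (T4), and put $A=4(2a+4)^3$.

**Lemma 7.** Let $F$ be a graph on $\{1,\dots,k\}$, and let $x_1,\dots,x_k\in V(G)$. Suppose that each edge $ij$ of $F$ is assigned an $x_i$–$x_j$ path in $G$, and that edges with no common end receive vertex-disjoint paths. Then $|E(F)|\le ak$.

*Proof.* Otherwise $F$ contains a subdivision of $K_{h^2}$. It then contains a subdivision of $K_h$ in which every edge is replaced by a route of length at least 3.

For a branch vertex $i$, let $C_i$ be the union of the paths assigned to the edges of this subdivision at $i$. For branch vertices $i\ne j$, let $Q_{ij}$ be the union of the paths assigned to the edges of their route other than the first and last. All these subgraphs are connected. The $C_i$ are pairwise disjoint, and so are the $Q_{ij}$. Each $Q_{ij}$ meets $C_i$ and $C_j$ and no other $C_l$. This gives a $K_h$ minor in $G$, a contradiction. ∎

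**Lemma 8.** For every probability measure $\nu$ on $V(G)$ and every $0<y\le1$, there is a weight $\omega$ with $\|\omega\|^2\le A/y$ and
$$(\nu\times\nu)\{(u,v):d_\omega(u,v)\le1\}<y.$$

*Proof.* Consider probability distributions $\Pi$ on oriented paths of $G$, allowing one-vertex paths. Call $\Pi$ *feasible* if, for all $u,v$, the probability of a path from $u$ to $v$ is at most $\nu(u)\nu(v)/y$. Let $c_\Pi(v)$ be the probability that the path contains $v$.

If a weight $\omega$ violates the displayed inequality, then some feasible $\Pi$ has $\langle\omega,c_\Pi\rangle\le1$. To see this, condition $\nu\times\nu$ on $d_\omega\le1$ and use shortest paths. In particular, $\omega=0$ works if nothing is feasible.

Otherwise choose a feasible $\Pi$ minimising $\|c_\Pi\|$, and write $c=c_\Pi$. By convexity, $\langle c,c_{\Pi'}\rangle\ge\|c\|^2$ for every feasible $\Pi'$. So $\omega=2c/\|c\|^2$ satisfies the displayed inequality. It remains to bound $\|c\|$ from below.

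Put $k=\lceil(2a+2)/y\rceil+1\le(2a+4)/y$, and sample $x_1,\dots,x_k$ independently from $\nu$. Given these points, treat the pairs $i<j$ independently, as follows. Assign at most one path to $ij$, choosing each path $P$ from $x_i$ to $x_j$ with probability $y\Pi(P)/(\nu(x_i)\nu(x_j))$. These probabilities sum to at most 1 by feasibility.

Unconditionally, $ij$ receives $P$ with probability $y\Pi(P)$, and disjoint pairs are independent. So two disjoint pairs receive intersecting paths with probability at most $y^2\|c\|^2$. Discard one pair from each such conflict, apply Lemma 7, and take expectations:
$$y\binom k2-k^4y^2\|c\|^2\le ak.$$
Since $y\binom k2\ge(a+1)k$, we get $\|c\|^2\ge1/(k^3y^2)\ge4y/A$. Hence $\|\omega\|^2=4/\|c\|^2\le A/y$. ∎

**Lemma 9.** For every probability measure $\nu$ on $V(G)$ there is a weight $T(\nu)$ of norm 1 such that, for all $r>0$, every set $S$ of $T(\nu)$-diameter at most $r$ has $\nu(S)=O(r^{3/2})$.

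*Proof.* First fix $0<x\le1$. We find a weight of squared norm at most $4A/x$ for which every set of diameter at most 1 has measure at most $x$.

Put $V_0=V(G)$. As long as $m_j:=\nu(V_j)>x$, apply Lemma 8 to $\nu$ conditioned on $V_j$, with $y=x/(2m_j)$. Let $\omega_j$ be the resulting weight, and put
$$V_{j+1}=\big\{u\in V_j:\ \nu\{v\in V_j:d_{\omega_j}(u,v)\le1\}>x\big\}.$$
Then $xm_{j+1}\le ym_j^2$, so $m_{j+1}\le m_j/2$ and the process stops. The weight $\max_j\omega_j$ (zero if there are no steps) has squared norm at most $\sum_j2Am_j/x\le4A/x$. A set of diameter at most 1 and measure greater than $x$ would lie in every $V_j$, by induction. This is impossible for the last $V_j$.

Now let $\eta_i$ be the weight just constructed for $x=2^{-3i/2}$, and put $\eta=\sup_{i\ge0}2^{-i}\eta_i$. Then
$$\|\eta\|^2\le4A\sum_{i\ge0}2^{-i/2}\le16A.$$
Every set of $\eta$-diameter at most $r$ has measure at most $(2r)^{3/2}$. Take for $T(\nu)$ any weight of norm 1 that is pointwise at least $\eta/(4\sqrt A)$. ∎

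**Lemma 10.** There is a weight $\omega\ge n^{-1/2}$ with $\|\omega\|^2=4/3$ such that, for all $r>0$, every set $S$ of $\omega$-diameter at most $r$ satisfies $\sum_{v\in S}\omega(v)^2=O(r^{3/2})$.

*Proof.* The square of a weight of norm 1 is a probability measure. So we may define
$$w_0\equiv n^{-1/2},\qquad w_{k+1}=T(w_k^2),\qquad\omega^2=\sum_{k\ge0}4^{-k}w_k^2.$$
The first two properties are immediate. If $S$ has $\omega$-diameter at most $r$, then it has $w_{k+1}$-diameter at most $2^{k+1}r$. By Lemma 9,
$$\sum_{v\in S}\omega(v)^2\le\sum_{k\ge0}4^{-k}\,O\big((2^{k+1}r)^{3/2}\big)=O(r^{3/2}).\qquad∎$$

Fix this weight $\omega$, and from now on write $\nu(S)=\sum_{v\in S}\omega(v)^2$. Since $\omega\ge n^{-1/2}$,
$$|S|\le n\,\nu(S)\qquad\text{and}\qquad\sum_{v\in S}\omega(v)\le\sqrt n\,\nu(S).\tag{9}$$
Put $\delta=n^{-1/4}$, $X=\{v:\omega(v)>\delta\}$ and $G'=G-X$. Then $|X|\le\frac43\sqrt n$.

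### 4.2 Mapping to the line

**Lemma 11.** There are a number $\Lambda$ with $1\le\Lambda=O(1)$ and a function $f:V(G')\to[0,2]$ such that:

1. $|f(u)-f(v)|\le\Lambda(\omega(u)+\omega(v))$ for every edge $uv$ of $G'$;
2. $\nu(f^{-1}(I))=O(|I|)$ for every interval $I$ of length $|I|\ge\delta$.

*Proof.* Give each edge $uv$ of $G'$ length $(\omega(u)+\omega(v))/2$, and let $d$ be the resulting distance. On $V(G')$ we have $d_\omega\le d+\delta$.

**A random function at scale $r\ge\delta$.** As in Rao's embedding [16], we use distances to cluster boundaries. Take the clusters given by (T5). Give each cluster $C$ an independent uniform variable $t_C\in[0,1]$, and define
$$\phi_C(v)=\min\{1,\ d(v,V(G')\setminus C)/r\},\qquad g(v)=2\operatorname{dist}\Big(\sum_Ct_C\phi_C(v),\ \mathbb Z\Big).$$
The function $g$ has three properties.

* It is $O(1/r)$-Lipschitz with respect to $d$, because each vertex lies in $O(1)$ clusters.
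* Each $g(v)$ is uniform on $[0,1]$. Indeed, $\phi_C(v)=1$ for some $C$, so the sum is uniform modulo 1.
* The variable $g(v)$ is independent of $(g(v_1),\dots,g(v_j))$ unless $v$ shares a cluster with some $v_l$.

By Lemma 10, the vertices sharing a cluster with a given vertex have $\nu$-measure at most some $m=O(r^{3/2})$. Let $Z=\sum_v\nu(v)\mathbf 1_{E_v}$, where each event $E_v$ is determined by $g(v)$. Expanding powers of $Z$ and using the third property gives $\mathbb EZ^{j+1}\le(\mathbb EZ+jm)\,\mathbb EZ^j$. By Markov's inequality, for every $\varepsilon>0$ and every positive integer $k$,
$$\Pr[Z>(1+\varepsilon)(\mathbb EZ+km)]\le(1+\varepsilon)^{-k}.\tag{10}$$

**Induction over scales.** We construct functions $f_i:V(G')\to[0,2-2^{1-i}]$ and numbers $\theta_i$ such that $\nu(f_i^{-1}(I))\le\theta_i2^{-i}$ for every half-open interval $I$ of length $2^{-i}$. Start with $f_0=0$ and $\theta_0=4/3$.

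Suppose that $\rho=2^{-i}\ge\delta$. Put $r=\rho^{3/4}\ge\delta$ and $\varepsilon=\rho^{1/32}$, so that $m=O(\varepsilon^4\rho)$. Let $f_{i+1}=f_i+\rho g$, with $g$ at scale $r$. Since each $g(v)$ is uniform, every interval $I$ satisfies
$$\mathbb E\,\nu(f_{i+1}^{-1}(I))=\int_I\rho^{-1}\,\nu\big(f_i^{-1}([y-\rho,y))\big)\,dy\le\theta_i|I|.$$

Consider the intervals of length $(1+\varepsilon)\rho/2$ that start at multiples of $\varepsilon\rho/2$ in $[0,2]$. There are at most $5\varepsilon^{-33}$ of them. The part in $[0,2]$ of any interval of length $\rho/2$ lies in one of them. Choose $k=O(\varepsilon^{-2})$ with $(1+\varepsilon)^k>5\varepsilon^{-33}$. By (10) and a union bound, some choice of $g$ allows
$$\theta_{i+1}=(1+\varepsilon)^2\theta_i+O(km/\rho)=(1+\varepsilon)^2\theta_i+O(\varepsilon^2).$$

Since $\sum_i2^{-i/32}$ converges, $\theta_i=O(1)$ throughout. Step $i$ adds $O(\rho/r)=O(2^{-i/4})$ to the Lipschitz constant with respect to $d$, so this constant is also $O(1)$ throughout. Take $f=f_i$ for the first $i$ with $2^{-i}<\delta$. ∎

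### 4.3 Proof of Theorem 3

For $v\in V(G')$ put
$$I_v=[f(v)-\Lambda\omega(v),\ f(v)+\Lambda\omega(v)].$$
Adjacent vertices have intersecting intervals, and every interval has length at most $w:=2\Lambda\delta$.

For $j\in\mathbb Z$, let $J_j=[3jw,(3j+1)w]$. By (9) and Lemma 11, the average over $y\in J_j$ of the number of intervals containing $y$ is at most
$$\frac1w\sum_{v:\ \operatorname{dist}(f(v),J_j)\le w}2\Lambda\omega(v)\ \le\ \frac{\sqrt n}{\delta}\cdot O(w)=O(\sqrt n).$$
Choose $y_j\in J_j$ so that $S_j=\{v:y_j\in I_v\}$ has size $O(\sqrt n)$. Since $y_{j+1}-y_j\ge2w$, the sets $S_j$ are pairwise disjoint.

Let $R_j=\{v:I_v\subseteq(y_j,y_{j+1})\}$. The sets $S_j$ and $R_j$ together partition $V(G')$. By (9) and Lemma 11,
$$|R_j|=O(nw)=O(n^{3/4}).$$
For every edge of $G'$, the intervals of its ends share a point of some $[y_j,y_{j+1}]$. Both ends then lie in $S_j\cup R_j\cup S_{j+1}$.

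By (T3) with $s=\sqrt n$, there is a set $Y_j\subseteq R_j$ of size $O(n^{3/4}/n^{1/4})=O(\sqrt n)$ such that every component of $G[R_j\setminus Y_j]$ has at most $\sqrt n$ vertices. Partition $V(G)$ into:

* the set $X$;
* the sets $T_j=S_j\cup Y_j$;
* the vertex sets of the components of the graphs $G[R_j\setminus Y_j]$.

All parts have size $O(\sqrt n)$. For each $j$ in increasing order, over a finite range covering all nonempty parts, list the bag $\{X,T_j,T_{j+1}\}$. Follow it by one bag $\{X,T_j,T_{j+1},C\}$ for each component $C$ of $G[R_j\setminus Y_j]$. This is a path-decomposition of the quotient graph, of width at most 3.

Finally, suppose that $G$ has maximum degree at most $\Delta$. Add to $Y_j$ all neighbours of $S_{j+1}$ in $R_j$. The parts now have size $O(\Delta\sqrt n)$, and each component $C$ of $G[R_j\setminus Y_j]$ is adjacent only to $X$ and $T_j$. For each $j$, list the bags $\{X,T_j,C\}$ and then $\{X,T_j,T_{j+1}\}$. This is a path-decomposition of width at most 2. ∎
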